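# Directions and maximal strength of blueshifts in quasispherical Szekeres metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work by Krasiński showed that a quasispherical Szekeres (QSS) dipole modestly strengthens the blueshift produced by a hump in the Big Bang (BB). It also suggested that strong blueshifts occur along two directions only. This paper treats both matters analytically. In a QSS metric without symmetry, exactly two infinitely blueshifted rays leave each point of a nonsimultaneous BB, and all other rays are infinitely redshifted. The blueshifted rays reach every comoving observer outside a QSS island, so they are not confined to two directions. For a fixed, sufficiently high hump, the least $1+z$ from last scattering, over all rays and all dipoles of amplitude at most $\delta<1$, lies between two constant multiples of $(1-\delta)^{1/3}$. The gain due to the dipole is thus unbounded. For an explicit family of islands, the angular profile of the resulting beam is bounded from both sides. One member has $1+z<1.7\times10^{-8}$ and angular radius below $0.0061^\circ$, against the published $0.176^\circ$. Without its dipole, the same island has $1+z>0.4$ on every ray.

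## I. Motivation and background

In a Lemaître–Tolman (L–T) spacetime [1], a ray that leaves the BB radially, at a point where the bang time $t_B(r)$ has nonzero slope, is received with $1+z=0$. Szekeres [2] pointed this out, and Hellaby and Lake [3] confirmed it. The related blueshift of light from an exploding dust ball had earlier been proposed as a source of high-energy radiation [4].

Krasiński [5] suggested that light released at last scattering (LS) above a hump in $t_B(r)$ might be seen today as a gamma-ray burst (GRB). The source must then look small, and the lowest and highest GRB frequencies require, respectively,

$$1+z\approx1.689\times10^{-5},\qquad 1+z\approx2.56\times10^{-8}. \tag{1.1}$$

References [6–9] carried this idea over to the QSS metrics [10] by numerical integration. In Ref. [7], an axially symmetric dipole and a small adjustment of the hump lowered $1+z$ from $1.36\times10^{-5}$ to $1.05\times10^{-5}$. This allowed a lower hump, of angular radius $0.968^\circ$. Reference [8] shortened the flash by means of a second island. Reference [9] replaced the origin by a minimum of the areal radius and reached $0.176^\circ$, the smallest published value known to us.

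Three questions remained.

1. *Which rays from the BB are infinitely blueshifted?* For QSS metrics, only necessary conditions were derived [6,7].
2. *Where do these rays go?* References [6,7] concluded that they follow two opposite directions, which in the axially symmetric case lie on the axis.
3. *How much can a dipole improve a given L–T hump?*

Sections II–V introduce the metric and the ray equations. Section VI answers question 1. Section VII answers question 2 and shows that the earlier conclusion is incorrect. Section VIII answers question 3 with a sharp cube-root law, which is the main result. Sections IX and X show that a nearly critical dipole does produce a narrow beam, and give explicit sources. Section XI lists the limitations, and Sec. XII is a summary. All estimates are analytic.

## II. QSS spacetimes

The metric is [10,11]

$$ds^2=dt^2-\frac{N^2}{W^2}dr^2-\frac{\Phi^2}{\mathcal E^2}(dx^2+dy^2),\qquad N=\Phi_{,r}-\Phi\,\frac{\mathcal E_{,r}}{\mathcal E}, \tag{2.1}$$

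where $\mathcal E=[(x-P)^2+(y-Q)^2+S^2]/(2S)$ and $W=\sqrt{1+2E}>0$. The functions $P,Q,S,E,M$ depend on $r$ only. The source is comoving dust and $\Lambda=0$. With $v=\Phi_{,t}$,

$$v^2=W^2-1+\frac{2M}{\Phi},\qquad \kappa\rho=\frac{2(M_{,r}-3M\mathcal E_{,r}/\mathcal E)}{\Phi^2N}. \tag{2.2}$$

We write $\tau=t-t_B(r)$ and $\beta=-t_{B,r}$. The BB is at $\tau=0$.

For each $r$, stereographic projection identifies $(dx^2+dy^2)/\mathcal E^2$ with the metric of the unit sphere. The $r$-derivative of this identification is a conformal Killing field of the sphere. It is therefore a rotation plus a field $\mathbf b_\perp=\mathbf b-(\mathbf b\cdot\mathbf n)\mathbf n$, where $\mathbf n$ is the unit position vector and $\mathbf b(r)\in\mathbb R^3$. An $r$-dependent rotation removes the first part, as in the shell-rotation analysis of Ref. [12]. Then

$$ds^2=dt^2-\frac{N^2}{W^2}dr^2-\Phi^2\,|d\mathbf n-\mathbf b_\perp dr|^2,\qquad \frac{\mathcal E_{,r}}{\mathcal E}=\mathbf b\cdot\mathbf n. \tag{2.3}$$

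The second relation follows by differentiating the area element with respect to $r$. Dust particles have constant $r$ and $\mathbf n$.

Every $\mathbf b(r)$ can occur. Indeed, the flow of $\mathbf b_\perp$ consists of Möbius maps, and each of these is a translation and dilation of $(x,y)$ followed by a rotation.

## III. The islands considered in this paper

As in Ref. [7], we take $M=M_0r^3$ and $W^2=1-kr^2$ with $k<0$. Then $\Phi=rR(\tau)$ and $v=rV$, where

$$V=\frac{dR}{d\tau}=\sqrt{\frac{2M_0}{R}-k},\qquad H=\frac VR,\qquad q=-\frac{d\ln V}{d\tau}=\frac{M_0}{R^2V}. \tag{3.1}$$

Both $V$ and $q$ decrease with $\tau$. Also $q\le H/2$ and $2/3\le H\tau\le1$.

A *hump* is a continuous, piecewise smooth function $t_B(r)$ with bounded $\beta\ge0$, equal to a constant $t_{\rm Bf}$ for $r\ge r_b$. Its height is $h=t_B(0)-t_{\rm Bf}$.

A *dipole* is a piecewise smooth function $\mathbf D=r\mathbf b$ that is $O(r^2)$ at the origin and zero for $r>r_b$. Its amplitude $\sup|\mathbf D|$ must be below 1. We put

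$$\varepsilon=1-\mathbf D\cdot\mathbf n\in(0,2),\qquad\text{so that}\qquad N=\varepsilon R+\beta v>0. \tag{3.2}$$

There are thus no shell crossings; compare Ref. [11]. The region $r>r_b$ is Friedmannian.

Jumps of $\beta$ or $\mathbf D$ are allowed. They do not affect the two fundamental forms of a surface $r=\text{const}$, so they are ordinary junctions without surface layers.

The dipole of Ref. [7], given by $S=\sqrt{a^2+r^2}$, has a fixed direction and $|\mathbf D|=r^2/(a^2+r^2)$. For the value $a^2=0.001$ used there, its amplitude is $0.18$.

## IV. The background model and last scattering

We keep the units and the background of Refs. [5,7,9]. The unit of time is $9.8\times10^{10}$ y, the present is $t=0$, and

$$M_0=1,\quad k=-0.4,\quad T=-t_{\rm Bf}=0.1394555,\quad \kappa\rho_{\rm LS}=5.61294\times10^{10}.$$

Define $R_0=R(T)$ and $R_{\rm LS}^3=6M_0/(\kappa\rho_{\rm LS})$. Let $\tau_{\rm LS}$ and $V_{\rm LS}$ be the values of $\tau$ and $V$ at $R=R_{\rm LS}$. Then

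$$R_0=0.4518,\quad R_{\rm LS}=4.746\times10^{-4},\quad \tau_{\rm LS}=4.874\times10^{-6},\quad V_{\rm LS}=64.9. \tag{4.1}$$

We also keep the definition of emission used in those papers. A ray received at $t=0$ is followed to the past until $\rho$ first reaches $\rho_{\rm LS}$, or jumps above it. We call the resulting segment a *visible ray*. The subscripts $e$, $x$ and $o$ refer to its emission, its exit from the island and its observation.

From (2.2) and (3.2),

$$\frac{\rho}{\rho_{\rm LS}}=\frac{R_{\rm LS}^3}{R^3+\beta rR^2V/\varepsilon}. \tag{4.2}$$

Hence $\rho<\rho_{\rm LS}$ wherever $\tau>\tau_{\rm LS}$. Since $R\ge2M_0/V^2$, Eq. (4.2) also gives

$$\rho\ge\rho_{\rm LS}\quad\Longrightarrow\quad v^3\ge\frac{4M_0^2\,\beta r^4}{\varepsilon R_{\rm LS}^3}. \tag{4.3}$$

## V. Null geodesics in general QSS spacetimes

Let $\omega=k^t>0$ be the frequency measured by the dust, so that $1+z=\omega_e/\omega_o$. Split the unit direction of the ray into its component $\mu$ along increasing $r$ and its part $\mathbf u$ tangent to the sphere. Thus $\mu^2+|\mathbf u|^2=1$. Put

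$$\mathbf L=\omega\Phi\,\mathbf u,\qquad H_\parallel=\frac{N_{,t}}N,\qquad H_\perp=\frac v\Phi,\qquad \Sigma=H_\perp-H_\parallel .$$

A dot will denote $d/dt$ along the ray, taken covariantly on the unit sphere for $\mathbf u$ and $\mathbf L$. By (2.3),

$$\dot r=\frac{\mu W}N,\qquad \dot{\mathbf n}=\frac{\mathbf u}\Phi+\mathbf b_\perp\dot r,\qquad \dot\tau=1+\beta\dot r. \tag{5.1}$$

On the unit sphere, $\nabla N=-\Phi\mathbf b_\perp$ and $\nabla\mathbf b_\perp=-(\mathbf b\cdot\mathbf n)\,\mathrm{Id}$. The Euler–Lagrange equations of (2.3) for $t$ and $\mathbf n$ are therefore

$$\dot\omega/\omega=-\mu^2H_\parallel-|\mathbf u|^2H_\perp, \tag{5.2}$$

$$\dot{\mathbf L}=\Big[(\mathbf b\cdot\mathbf n)\mathbf L-\frac{\omega\mu\Phi}{W}\,\mathbf b_\perp\Big]\dot r. \tag{5.3}$$

Since $\dot\Phi=v+\mu W+\Phi(\mathbf b\cdot\mathbf n)\dot r$, they imply

$$\frac{d}{dt}\ln(\omega\Phi)=\mu^2\Sigma+\frac{\mu W}\Phi+(\mathbf b\cdot\mathbf n)\dot r, \tag{5.4}$$

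$$\dot{\mathbf u}=-\mu\Big(\mu\Sigma+\frac W\Phi\Big)\mathbf u-\frac{\mu^2}N\mathbf b_\perp, \tag{5.5}$$

$$\dot\mu=(1-\mu^2)\Big(\mu\Sigma+\frac W\Phi\Big)+\frac\mu N\,\mathbf b\cdot\mathbf u. \tag{5.6}$$

Equation (5.6) follows from (5.5) where $\mu\ne0$, and by continuity elsewhere. At $\mu=0$ it gives $\dot\mu>0$. So *an outgoing ray remains outgoing*, and $r$ has at most one minimum along any ray.

In an island, $H_\perp=H$ and $N_{,t}=\varepsilon RH-\beta vq$. Hence

$$-q\le H_\parallel\le H,\qquad \Sigma=\frac{\beta v(H+q)}{N}\ge0,\qquad \frac{\dot\omega}\omega\le q. \tag{5.7}$$

We shall also use

$$K=\omega(W+\mu v),$$

which in the L–T limit is the Kodama energy of the photon [13]. When $K$ is differentiated with the help of (5.2) and (5.6), the terms proportional to $1-\mu^2$ cancel, leaving

$$\dot K=\frac{\omega\dot r}W\big[WW_{,r}-vN_{,t}+N\Phi_{,tt}+W\mu v\,\mathbf b\cdot\mathbf n+v\,\mathbf b\cdot\mathbf u\big].$$

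By (2.2), the first three terms add up to $(W^2-1)\,\mathbf b\cdot\mathbf n-(M_{,r}-3M\,\mathbf b\cdot\mathbf n)/\Phi$. In an island, therefore,

$$d\ln K=\frac{dr}r\left\{\mathbf D\cdot\mathbf n\Big[1-\frac1{W(W+\mu v)}\Big]+\frac{v\,\mathbf D\cdot\mathbf u-3\varepsilon M/\Phi}{W(W+\mu v)}\right\}, \tag{5.8}$$

and $2M/\Phi\le v^2$.

## VI. The redshift of rays emitted at the Big Bang

In this section the QSS metric is arbitrary.

**Theorem 1.** *Let the metric functions be smooth near $r_0$, with $M>0$, $W>0$ and $t_{B,r}\ne0$ there. Consider a ray on which $r\to r_0$ and $\tau\to0$ toward the past. Then $\mathbf n$ has a limit $\mathbf n_0$, and exactly one of the following holds:*

- *(R) $\omega\tau^{2/3}$ has a finite positive limit, so the redshift is infinite.*
- *(B) $\omega\tau^{-1/3}$ has a finite positive limit, so the blueshift is infinite. In this case $|\mathbf u|=O(\tau^{4/3})$.*

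*For each $\mathbf n_0$ there are exactly two rays of type (B), one with $\mu\to1$ and one with $\mu\to-1$. They depend continuously on $\mathbf n_0$.*

*Proof.* Reversing $r$ if necessary, assume $\beta>0$. Put $\sigma=\tau^{1/3}$. Integration of (2.2) gives $\Phi=\sigma^2f(\sigma^2,r)$, with $f$ smooth and positive. Consequently $N=g/\sigma$, where $g$ is smooth in $(\sigma,r,\mathbf n)$ and $g=\tfrac23\beta f(0,r)+O(\sigma^2)$. It follows that

$$H_\parallel=-\frac1{3\tau}+O(\sigma^{-1}),\qquad \Sigma=\frac1\tau+O(\sigma^{-1}),\qquad \dot r=O(\sigma),\qquad \dot\tau=1+O(\sigma). \tag{6.1}$$

In particular $\dot{\mathbf n}=O(\tau^{-2/3})$ is integrable, so $\mathbf n_0$ exists.

Let $Y=\omega\Phi$. By (5.4) and (6.1), $d\ln Y/d\tau\ge-C\tau^{-2/3}$. So $Ye^{3C\sigma}$ is nondecreasing, and $Y$ has a finite limit $Y_0\ge0$ at the BB. If $Y_0>0$, we have case (R).

Suppose $Y_0=0$. Then $\mathbf L\to0$, because $|\mathbf L|\le Y$. Equation (5.3) gives $|\dot{\mathbf L}|\le C'Y\sigma$. Near the BB, earlier values of $Y$ are at most twice the current one, so integration gives $|\mathbf L|\le C''Y\tau^{4/3}$. Thus $|\mathbf u|=O(\tau^{4/3})$. Equation (5.2) now reads

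$$\frac{d\ln\omega}{d\tau}=\frac1{3\tau}+O(\tau^{-2/3}),$$

which is case (B).

To count the rays of type (B), fix the sign of $\mu$. Let $X=(r,\mathbf n)$ in a local chart, and let $\mathbf y=\mathbf u/|\mu|$ in a local orthonormal frame. Equations (5.1) and (5.5) become

$$\frac{dX}{d\sigma}=F(\sigma,X,\mathbf y),\qquad \frac{d\mathbf y}{d\sigma}=-\frac{3\mathbf y}\sigma+G(\sigma,X,\mathbf y), \tag{6.2}$$

with $F$ and $G$ smooth up to $\sigma=0$. The solutions with $X\to X_0$ and $\mathbf y\to0$ are the fixed points of

$$X=X_0+\int_0^\sigma F\,d\sigma',\qquad \mathbf y=\sigma^{-3}\int_0^\sigma\sigma'^3\,G\,d\sigma'.$$

For small $\sigma_1$, this map is a contraction of a ball around $(X_0,0)$ in $C[0,\sigma_1]$, with Lipschitz constant $O(\sigma_1)$. The fixed point exists, is unique, and is continuous in $X_0$.

Along this solution $\mu^2\to1$, so (5.4) gives $d\ln Y/d\tau\ge1/(2\tau)$ near the BB. Hence $Y_0=0$, and the ray is of type (B). ∎

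The criterion for infinite blueshift is thus that the ray leave the BB normally to the Szekeres sphere. For $\mathbf b=0$ this is the condition of Hellaby and Lake [3].

By (6.2), a small error in $\mathbf y$ grows toward the past like $1/\tau$. This accounts for the instability noted in Ref. [6], and shows why backward numerical shooting easily misses these rays.

## VII. Nonaxial blueshifted rays

**Theorem 2.** *Take any island, and any $r_0>0$ near which $t_B$ and $\mathbf D$ are smooth and $\beta>0$. Every comoving observer with $r>r_0$ receives, at some time, an infinitely blueshifted ray emitted from the BB at $r=r_0$.*

*Proof.* Let $\delta$ be the amplitude of the dipole. Consider the outgoing rays of type (B) from the shell $r_0$. Since $|\mathbf b|/N\le\delta/[(1-\delta)\Phi]$ and $\Sigma\ge0$, Eq. (5.5) gives

$$\frac{d|\mathbf u|}{dt}\le-\frac\mu\Phi\Big(W|\mathbf u|-\frac{\mu\delta}{1-\delta}\Big).$$

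So $|\mathbf u|/\mu$, which starts from zero, never exceeds $\delta/(1-\delta)$. This implies $\mu\ge1-\delta$.

Along these rays $\tau$ increases. On a bounded range of $r$, away from the BB, $N$ grows at most linearly in $t$. Since $\dot r\ge(1-\delta)/N$, each ray reaches any given $r_o>r_0$ in finite time.

Now use $r$ as the parameter. The position $\mathbf n(r;\mathbf n_0)$ is continuous on $[r_0,r_o]\times S^2$, and it is the identity map at $r=r_0$. The map $\mathbf n_0\mapsto\mathbf n(r_o;\mathbf n_0)$ therefore has degree one, so it is onto. ∎

The theorem applies to the model of Ref. [7], including its observer on the dipole equator. In an axially symmetric model, each of these rays lies in a plane through the axis, by uniqueness. The necessary condition $J_0=0$ of Refs. [6,7] is therefore satisfied, but it does not confine the rays to the axis.

## VIII. The strongest blueshift obtainable from a given hump

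Fix a hump with the following properties.

1. $\beta\le\beta_0r^3$ for some constant $\beta_0$.
2. On some interval $[r_a,r_c]\subset(0,r_b)$ we have $\beta\ge\beta_1>0$, and $t_B(r_a)-t_B(r_c)>\tau_{\rm LS}$. The function $t_B$ is smooth near $r_a$.
3. $h+r_bR_0<T$.

Condition 2 says that the hump rises above the last-scattering time of the background. Condition 3 will ensure that the ray leaves the island before the present. The hump of Ref. [7] satisfies all three, with $[r_a,r_c]=[0.014,\,0.0149]$.

Fix also $r_1\in(0,r_a)$. Call a dipole *admissible* if $|\mathbf D|\le1/2$ for $r<r_1$. No symmetry is required.

**Theorem 3.** *There are positive constants $c$ and $C$, depending only on the hump, the background and $r_1$, with these properties.*

*(a) For every admissible dipole and every visible ray, $1+z\ge c\,\varepsilon_e^{1/3}$.*

*(b) Let $\mathbf D$ have the fixed direction $\mathbf e$, be smooth near $r_a$, and obey $1-|\mathbf D|\le\bar\varepsilon\le1$ on $[r_a,r_b)$. Then a present observer on the axis, outside the island, receives a visible ray with $1+z\le C\,\bar\varepsilon^{\,1/3}$.*

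*Consequently, the infimum over all visible rays and all admissible dipoles of amplitude at most $\delta$ obeys*

$$c\,(1-\delta)^{1/3}\le\inf(1+z)\le C\,(1-\delta)^{1/3},\qquad 0\le\delta<1. \tag{8.1}$$

### A. The lower bound

Let $W_b=W(r_b)$ and $V_1=\max(W_b/r_1,\;W_b^4\beta_0/M_0)$. Note that $V_1>\sqrt{-k}$. We first show that

$$\beta W/N\le(V_1/V)^{1/4}\qquad\text{wherever } V\ge V_1. \tag{8.2}$$

For $r_1\le r\le r_b$ this follows from $N\ge\beta rV$. For $r<r_1$,

$$N\ge\tfrac12R+\beta v\ge(M_0/V^2)^{1/4}(\beta rV)^{3/4},$$

so $\beta/N\le[\beta/(M_0r^3V)]^{1/4}$, and condition 1 gives (8.2). For $r>r_b$ we have $\beta=0$.

Define $\tau_*$ by $V(\tau_*)=16V_1$. While $\tau\le\tau_*$, Eqs. (5.1) and (8.2) give $\dot\tau\ge1-(V_1/V)^{1/4}\ge1/2$. By (5.7),

$$d\ln\omega\le\frac{q\,d\tau}{1-(V_1/V)^{1/4}}=-4\,d\ln\big(V^{1/4}-V_1^{1/4}\big).$$

During this stage, then, $\omega$ grows by a factor of at most $V_e/V_1$.

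Once a ray has $\tau\ge\tau_*$, it cannot return to smaller $\tau$. From then on $\tau\ge\max(\tau_*,\,t-t_{\rm Bf}-h)$, and so

$$\int q\,dt\le h\,q(\tau_*)+\ln\frac{16V_1}{\sqrt{-k}}.$$

Combining the two stages,

$$1+z\ge\frac{\sqrt{-k}\;e^{-hq(\tau_*)}}{16\,\max(V_1,V_e)}. \tag{8.3}$$

It remains to bound $V_e$. If $V_e\ge16V_1$, then $R_e\le4M_0/V_e^2$. Since $\rho\le\rho_{\rm LS}$ on the ray, Eq. (4.2) gives

$$R_{\rm LS}^3\le\frac{64M_0^3}{V_e^6}+\frac{16M_0^2\,\beta r}{\varepsilon_eV_e^3}\le\frac{\text{const}}{\varepsilon_eV_e^3}.$$

Because $\varepsilon_e<2$, we have $\max(V_1,V_e)\le\text{const}\cdot\varepsilon_e^{-1/3}$ in all cases. With (8.3), this proves (a).

### B. The upper bound

Take the outgoing ray of type (B) that starts at $r=r_a$, $\mathbf n=\mathbf e$. It has $\mathbf u=0$ and $\mu=1$ throughout.

On this ray $\varepsilon\le1$, so $d\Phi\ge N\,dr\ge dt$. While it is in the island and $t\le0$, we therefore have $t\le t_B(r_a)+r_bR_0$. By condition 3, it exits before the present.

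Since $d\tau\ge\beta\,dr$, condition 2 gives $\tau>\tau_{\rm LS}$ for $r\ge r_c$. On the other hand, $\rho\to\infty$ at the BB. So the emission point lies in $(r_a,r_c)$, and (4.3) gives

$$v_e\ge\frac1{R_{\rm LS}}\Big(\frac{4M_0^2\beta_1r_a^4}{\bar\varepsilon}\Big)^{1/3}.$$

In (5.8) the first term is nonnegative, so $d\ln K\ge-\tfrac32\bar\varepsilon V\,dr$. We have $V\,dr\le dR/\beta_1$ on $[r_a,r_c]$, and $V\le V_{\rm LS}$ beyond it. Hence

$$\int_{r_e}^{r_b}V\,dr\le I\equiv R_0/\beta_1+r_bV_{\rm LS}.$$

Outside the island $\omega R$ is constant, so

$$1+z=\frac{R_0}{R_x}\,\frac{K_e}{K_x}\,\frac{(W+\mu v)_x}{(W+\mu v)_e}. \tag{8.4}$$

Using $R_x\ge R_{\rm LS}$, we obtain

$$1+z\le R_0\,(W_b+r_bV_{\rm LS})\,e^{3\bar\varepsilon I/2}\Big(\frac{\bar\varepsilon}{4M_0^2\beta_1r_a^4}\Big)^{1/3}. \tag{8.5}$$

This proves (b). For (8.1), use $\varepsilon_e\ge1-\delta$ in (a), and take $\mathbf D=\delta\mathbf e$ on $r_1<r<r_b$ in (b). ∎

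The mechanism is as follows. The dipole thins out the dust near $\mathbf n=\mathbf e$. Last scattering there occurs closer to the BB, where $v$ is large, and (8.4) is essentially a Doppler formula.

For the hump and the family of dipoles of Ref. [7], we may take $\bar\varepsilon=a^2/r_a^2$ when $a\le r_a$. Then (8.5) gives $1+z=O(a^{2/3})$ as $a\to0$. The failure to gain anything below $a^2=0.001$, reported there, concerned rays emitted toward the origin. The outgoing rays have no such limit.

## IX. An island that emits a single beam

Choose

$$0<r_b\le10^{-4},\qquad r_b=(1+\xi)r_1,\qquad 0<\xi\le10^{-6},\qquad h=5\times10^{-6}. \tag{9.1}$$

Let $t_B$ be constant in the *core* $r\le r_1$, and let it fall linearly by $h$ across the *wall* $r_1\le r\le r_b$. Set $\mathbf D=\delta\mathbf e$ in the wall, with $0\le\delta<1$, and $\mathbf D=0$ elsewhere.

Let $\theta$ be the angle between $\mathbf n$ and $\mathbf e$, and define

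$$v_0=\frac{(4M_0^2\beta r_b^4)^{1/3}}{R_{\rm LS}},\qquad p(\theta)=\frac{(1-\delta\cos\theta)^{1/3}}{v_0},\qquad \theta_*=2\times10^{-4}. \tag{9.2}$$

Arguments of $p$ outside $[0,\pi]$ are replaced by the nearer endpoint.

**Theorem 4.** *For present observers outside this island, the following hold.*

*(a) A visible ray received at the angle $\theta$ with $1+z\le2\times10^{-5}$ obeys $1+z\ge900\,p(\theta-\theta_*)$.*

*(b) In every direction $\mathbf n$, some observer receives a visible ray with $1+z\le960\,p(\theta+\theta_*)$. On the axis $\theta=0$, the bound is $960\,p(0)$.*

*(c) The observers in (a) and (b) have $r_o>0.95$. They see the whole island with an angular radius $\alpha$ obeying $\sin\alpha<r_b/0.95$.*

*(d) If $\delta=0$ and $v_0\le0.9$, every visible ray has $1+z>0.4$.*

The proof is in the Appendix. Part (a) covers all rays, including those emitted obliquely or toward the core.

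A moderate dipole does not collimate the radiation of these islands. Take $\delta=0.18$, with $v_0$ so large that $960\,p(\pi)\le2\times10^{-5}$. The best $1+z$ then varies with direction by a factor of less than $1.21$. A narrow beam requires $\delta$ close to 1.

## X. Fitting the sources in the celestial sphere

Both examples below have $r_b=10^{-4}$, so $\alpha<0.0061^\circ$.

**Model A.** Take $\xi=10^{-6}$, which gives $v_0=0.572$, and $1-\delta=10^{-33}$. On the axis $1+z<1.7\times10^{-8}$, which is below both values in (1.1). Every observer who receives $1+z\le1.689\times10^{-5}$ lies within $2.1\times10^{-4}$ rad of $\mathbf e$. With the dipole removed, no ray has $1+z\le0.4$. The gamma radiation is thus due entirely to the dipole.

**Model B.** Take $\delta=0.999$, and choose $\xi\approx9\times10^{-28}$ so that $v_0=6\times10^6$. On the axis $1+z\le1.6\times10^{-5}$. The value $1.689\times10^{-5}$ is reached in all directions within $1.0^\circ$ of $\mathbf e$, and in none beyond $1.7^\circ$. With the dipole removed, it is not reached at all.

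Reference [7] estimates the number of sources that fit on the sky as $\pi/\arcsin(\sin^2\alpha)$. The comparison is as follows.

| Model | Angular radius | Number of sources |
|---|---|---|
| Ref. [7] | $0.968^\circ$ | $1.1\times10^4$ |
| Ref. [9] | $0.176^\circ$ | $3.3\times10^5$ |
| Models A and B | $<0.0061^\circ$ | $>2.8\times10^8$ |

The value of $r_b$ is only an example. For any $r_b$ and $\xi$ allowed by (9.1), a suitable $\delta$ gives any desired blueshift. Nor is the thin wall needed for the blueshift, since Theorem 3(b) applies to smooth humps of any small radius.

## XI. Limitations of the model

A large gain requires fine tuning. Strengthening the blueshift by a large factor $g$ needs $1-\delta\sim g^{-3}$, and Theorem 3(a) shows that this cost cannot be avoided.

The criterion $\rho=\rho_{\rm LS}$ was retained for comparison with Refs. [5–9]. It is not a calculation of optical depth.

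We have determined frequencies and directions, but not fluxes, spectra, durations or the imprint on the microwave background. Delayed regions of the BB may also be subject to the instability of white holes [14]. The results are statements about QSS geometry, and do not show that observed GRBs arise in this way.

## XII. Summary and conclusions

A ray from a nonsimultaneous Szekeres BB is infinitely blueshifted exactly when it starts normally to the sphere of constant $t$ and $r$. Two such rays start at each point, and the outgoing ones reach all comoving observers outside an island.

When emission is placed at last scattering, the best $1+z$ obtainable from a fixed hump scales as $(1-\delta)^{1/3}$. The modest gain found in Ref. [7] can therefore be made arbitrarily large without changing the hump. In the islands of Sec. IX, the same cube-root law sets the angular profile of a single beam. These islands reach the whole GRB frequency range with an angular radius more than 28 times smaller than that of Ref. [9].

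## Appendix: Proof of Theorem 4

### 1. Small quantities

In the wall, $\beta r\ge h/\xi\ge5$ and $W-1\le2\times10^{-9}$. Also $\int|dr|/r\le\xi$ on each of the at most two monotonic passages of a ray.

A visible ray can cross $r=r_1$ or $r=r_b$ only where $R\ge R_{\rm LS}$, because it must have $\rho\le\rho_{\rm LS}$ on the Friedmann side. There $v<0.0065$, so $K/\omega$ is within a factor $1.007$ of unity.

Where $v\ge0.85$ we have $V\ge8500$. Hence

$$\tau\le\frac1H<4\times10^{-12},\qquad 1-\frac{2q}H<10^{-8},\qquad \frac N{\beta v}-1=\frac{\varepsilon}{\beta rH}<10^{-11}. \tag{A1}$$

For $v\ge1$ the term $R^3$ in (4.2) is below $10^{-12}R_{\rm LS}^3$, and $R^2V\le4M_0^2(1+10^{-8})/V^3$. So

$$\rho\le\rho_{\rm LS},\quad v\ge1\quad\Longrightarrow\quad v\le1.0001\,v_0\,\varepsilon^{-1/3}. \tag{A2}$$

### 2. Near conservation of $K$

On an outgoing passage, (5.8) gives

$$|d\ln K|\le\frac{dr}r\Big[1+\frac{v+3v^2}{W(W+\mu v)}\Big].$$

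For $v\le1$ this is at most $5\,dr/r$. For $v\ge1$, use $dr\le\mu W\,d\tau/(\beta v)$ in the second term. That term is then at most $4\,d\tau/(\beta r)$, and (A1) bounds the range of $\tau$. Altogether,

$$\int|d\ln K|<6\times10^{-6}\qquad\text{(outgoing passage)}. \tag{A3}$$

On an ingoing segment with $v\le1$ and $W+\mu v\ge0.145$, Eq. (5.8) gives $|d\ln K|\le34\,|dr|/r$.

### 3. Rays not emitted outward from the wall

We show that all such visible rays have $1+z>0.4$.

For $v\ge0.85$, Eqs. (5.1), (5.6), (5.7) and (A1) give

$$\Phi\dot\mu=(1-\mu^2)\big(1+\tfrac32\mu v\big),\qquad \Phi\,\frac{\dot v}v=-\frac{v+\mu}2,\qquad \dot\Phi=v+\mu, \tag{A4}$$

each with an error below $10^{-7}v$.

Consider the set $\mathcal T=\{\mu\le-0.9,\ v\ge0.85\}$. On its boundary $\mu=-0.9$ we have $\dot\mu<0$, and on its boundary $v=0.85$ we have $\dot v>0$. A ray in $\mathcal T$ therefore stays there as long as it is in the wall.

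By (A1), such a ray cannot still be in $\mathcal T$ at $t=0$. It would have to enter the core with $v\ge0.85$, which is impossible for a visible ray. So visible rays avoid $\mathcal T$.

Outside $\mathcal T$, Eq. (A4) shows that $v$ decreases and $\Phi$ increases whenever $v\ge0.95$. The points with $v\ge0.95$ and $\mu\le0$ thus form an initial segment of the ray, possibly empty.

On that segment $|\mathbf u|\ge\sqrt{0.19}$, and (5.3) gives $|d\ln|\mathbf L||\le3.1\,|dr|/r$. Since $\omega=|\mathbf L|/(\Phi|\mathbf u|)$, the frequency at its end is at most $2.3\,\omega_e$. At that end $\mu\le0$, so $K\le W\omega$. The same inequality holds at an inward emission point if the segment is empty.

On all remaining ingoing segments $W+\mu v\ge0.145$. By step 2, the remaining variation of $\ln K$ in the wall is below $10^{-4}$. In the core and in the exterior, $\omega$ decreases. There are at most four crossings of the wall's boundaries. Hence

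$$\omega_o/\omega_e\le2.3\times1.007^4\times e^{10^{-4}}<2.5,$$

as claimed.

For rays that are emitted outward from the wall, (8.4) and (A3) apply. If $\delta=0$ and $v_0\le0.9$, then (A2) gives $v_e\le1$, so $1+z>0.49$. This proves (d).

### 4. Deflection and exit time of outgoing rays

Put

$$s=\frac{|\mathbf u|}{W+\mu v}=\frac{|\mathbf L|}{K\Phi}\le1.$$

Consider an outgoing ray that starts in the wall with $s\le2.1\times10^{-5}$ and $\tau<4\times10^{-12}$.

By (5.3), $d|\mathbf L|\le2\omega\Phi\,dr/r$. Therefore

$$ds\le-s\,d\ln\Phi+2\,dr/r+|d\ln K|.$$

Since $\varepsilon<2$, we also have $\dot\Phi\ge v+\mu W/2>0$. Integration gives, throughout the wall,

$$s+\int s\,d\ln\Phi<3\times10^{-5}. \tag{A5}$$

If $v\ge W$, then $W+\mu v\le v+\mu W\le2\dot\Phi$. If $v<W$, then (A5) implies $\mu>0.99$. In both cases,

$$\dot\Phi\ge(W+\mu v)/3\ge1/3. \tag{A6}$$

By (5.1), (A5) and (A6), the vector $\mathbf n$ turns in the wall by at most

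$$\int\frac{|\mathbf u|}\Phi\,dt+\xi\le3\int s\,d\ln\Phi+\xi<9.1\times10^{-5}.$$

In the exterior, write $\mu=\cos\psi$. Equation (5.6) gives $\dot\psi=-W\sin\psi/\Phi$, so $|\dot{\mathbf n}|\le-\dot\psi$. The further turning is at most $\psi_x<3.1\times10^{-5}$. The total turning is thus less than $\theta_*$.

By (A6), the time spent in the wall is at most $3\Phi$. Hence, in the wall,

$$\frac{2R}{3V}\le\tau\le h+4\times10^{-12}+3r_bR.$$

The function $R\,[2/(3V)-3\times10^{-4}]$ equals $5.12\times10^{-6}$ at $R=5\times10^{-4}$, and increases beyond that. It follows that

$$R_x<5\times10^{-4},\qquad R_0/R_x>903. \tag{A7}$$

In the exterior, $R=2.5(\cosh\eta-1)$ and $r=\sinh\chi/\sqrt{0.4}$, where $\eta$ is conformal time and $\chi$ is comoving distance. At present $\eta>0.592$, and (A7) gives $\eta_x<0.02$. The island has $\chi<10^{-4}$. So the observer has $\chi>0.571$, that is, $r_o>0.95$.

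Both $|\mathbf L|$ and $\omega R$ are constant in the exterior. A ray grazing $r=r_b$ therefore arrives with $\sin\alpha=r_b/r_o$. This gives (c), once we check that the rays in (a) and (b) satisfy the hypotheses of this step.

### 5. Proof of (a)

Let $1+z\le2\times10^{-5}$. By step 3, the ray was emitted outward from the wall. Equations (8.4) and (A3), with $R_x\le R_0$, give

$$(W+\mu v)_e>0.9999/(1+z).$$

Thus $s_e<2.1\times10^{-5}$ and $v_e>1$, so step 4 applies.

Using (A7) in (8.4), we now find $v_e>902/(1+z)$. Together with (A2), this gives $1+z\ge900\,p(\theta_e)$. Finally $\theta_e\ge\theta-\theta_*$, and $p$ is nondecreasing.

### 6. Proof of (b)

Take the outgoing rays of type (B) from the shell $r_0=r_1+(r_b-r_1)/100$. They start with $s=0$ and $\tau=0$, so step 4 applies to them. They exit with $\tau_x\ge0.99h>\tau_{\rm LS}$, so their emission points lie in the wall.

The map from $\mathbf n_0$ to the value of $\mathbf n$ at $t=0$ is continuous and moves each point by less than $\theta_*$. It is therefore onto. Choose a ray that arrives in the prescribed direction. On it, $\theta_e\le\theta+\theta_*$.

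By (5.5), $d|\mathbf u|\le dr/r$, so $\mu_e\ge1-\xi^2$. By (4.3), $v_e\ge(1+\xi)^{-4/3}/p(\theta_e)$. Since $R_0/R_x\le R_0/R_{\rm LS}<952.1$, Eqs. (8.4) and (A3) give

$$1+z\le952.1\times1.007\times1.0001\;p(\theta_e)<960\,p(\theta+\theta_*).$$

The ray with $\mathbf n_0=\mathbf e$ stays on the axis, so for it $\theta_e=0$. ∎
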